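\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notn}{Notation}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbf{F}}
\newcommand{\HM}{H^2_{\mathrm M}}
\newcommand{\Mlt}{\operatorname{Mlt}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Central extensions and the number of Moufang $p$-loops]
{Coded structures, central extensions, and the number of Moufang $p$-loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 20N05; Secondary 20D15, 17D10}
\keywords{Moufang $p$-loops, central extensions, code loops, Malcev
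algebras, enumeration}

\begin{abstract}
Hsu showed that the Moufang central extensions of an elementary abelian
$p$-group by a group of order $p$ are classified by coded vector spaces.
We first extend this to a basis-free classification, up to isomorphism and
up to isotopy, of all finitely generated Moufang loops of class 2. Next we
allow the quotient to be any Moufang loop of order $p^n$ and rank $r$, and
show that coded vector spaces still describe its central extensions, up to
$O(n(n-r))$ parameters. Finally, we prove an analogue of the Higman--Sims
theorem for every prime. The number of Moufang loops of order $p^n$ is
$p^{9n^4/512+O(n^3)}$ for $p=2,3$, and $p^{n^3/(6\sqrt3)+O(n^{8/3})}$ for
$p>3$.
\end{abstract}

\maketitle

\section{Introduction}

A loop is \emph{Moufang} if it satisfies the identity
\begin{equation}\label{eq:moufang}
((xy)x)z=x(y(xz)).
\end{equation}
By theorems of Glauberman and Wright~\cite{Gl,GW}, a Moufang loop of order
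$p^n$ is centrally nilpotent, so it can be built by repeated central
extension by $\F_p$. The Moufang central extensions of a Moufang loop $Q$
by an abelian group $Z$ form an abelian group, which we denote by
$\HM(Q,Z)$.

The basic case is $Q=\F_p^r$, $Z=\F_p$. These extensions are the
\emph{small Frattini Moufang loops} of Hsu~\cite{Hsu}, and for $p=2$ they
are the code loops of Griess~\cite{Gr}. Hsu's principal theorem says that
they correspond exactly to \emph{coded vector spaces}, that is, to triples
$(\sigma,\chi,\alpha)$ recording $p$th powers, commutators and associators.
In particular, $\HM(\F_p^r,\F_p)$ has dimension
\[
h_p(r)=\begin{cases}
r+\binom r2+\binom r3&\text{for $p=2,3$},\\
r+\binom r2&\text{for $p>3$}.
\end{cases}
\]
For other treatments of code loops, see Aschbacher~\cite{As}, Dr\'apal and
Vojt\v{e}chovsk\'y~\cite{DV}, and Pires, Grishkov, Rodrigues, and
Rasskazova~\cite{PGRR}.

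In this paper we relax the hypotheses on $Z$ and $Q$, and use the outcome to
count all Moufang $p$-loops. Our results are as follows. (Notation is
collected in Section~\ref{sect:background}.)

First let $Q=C$ be an abelian group. A \emph{coded structure} on $(C,Z)$
consists of $\chi$, $\alpha$, and one power map $\sigma_q$ for each $q\ge1$,
subject to the linear conditions of Definition~\ref{defn:coded}.

\begin{mainthm}\label{main:class2}
Let $C$ be a direct sum of cyclic groups and let $Z$ be any abelian group.
Then $\HM(C,Z)$ is naturally isomorphic to the group of coded structures on
$(C,Z)$.

Consequently, consider Moufang loops $L$ for which $L/Z(L)$ is a direct sum
of cyclic groups, such as the finitely generated ones of class 2. Two such
loops are isomorphic if and only if their coded structures on
$(L/Z(L),Z(L))$ are isomorphic. They are isotopic if and only if these
structures become isomorphic after $\chi(c,d)$ is replaced, in one of them,
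by $\chi(c,d)+2\alpha(c,k,d)$ for some fixed $k$.
\end{mainthm}

Compare \cite[\S8]{Hsu}, where every finite Moufang loop of class 2 is
constructed from data that depend on a basis, and the isomorphism problem is
treated when $Z$ is elementary abelian. Main Theorem~\ref{main:class2} is the
easiest of our results.

Next let $Q$ be an arbitrary Moufang $p$-loop. Nagy and
Vojt\v{e}chovsk\'y computed $\dim\HM(Q,\F_p)$ by machine in the course of
classifying the Moufang loops of orders 64 and 81. They found it
unexpectedly small, and remarked that they did not know how to estimate it
theoretically \cite[\S\S1.3, 3]{NV}. It turns out that Hsu's theorem gives
the estimate, whatever the class of $Q$.

\begin{mainthm}\label{main:stable}
Let $Q$ be a Moufang loop of order $p^n$, with $Q/\Phi(Q)$ of order $p^r$.
The inflation map
\[
\HM(Q/\Phi(Q),\F_p)\longrightarrow\HM(Q,\F_p)
\]
has kernel of dimension at most $n-r$ and cokernel of dimension at most
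$(4n+1)(n-r)$. In particular,
\[
h_p(r)-(n-r)\le\dim\HM(Q,\F_p)\le h_p(r)+(4n+1)(n-r).
\]
\end{mainthm}

For $n=r$ we recover Hsu's formula. For $p>3$, the cokernel can have dimension
$r(n-r)$ (Remark~\ref{rem:sharp}).

Finally, let $m(p^n)$ be the number of isomorphism classes of Moufang loops
of order $p^n$. Higman~\cite{Hig} and Sims~\cite{Sims} proved that there are
$p^{2n^3/27+O(n^{8/3})}$ groups of order $p^n$. For Moufang loops, the results
known to us concern small orders: 64 and 81 \cite{NV}, 243 \cite{SZ}, and
$p^5$ for $p>3$ \cite{NVal}.

\begin{mainthm}\label{main:count}
With absolute implied constants,
\[
\log_p m(p^n)=\begin{cases}
\dfrac{9}{512}\,n^4+O(n^3)&\text{for $p=2,3$},\\[2ex]
\dfrac{1}{6\sqrt3}\,n^3+O(n^{8/3})&\text{for $p>3$}.
\end{cases}
\]
The same estimates hold for the number of isotopy classes.
\end{mainthm}

For $p=2,3$, the lower bound comes from the class 2 loops of~\cite{Hsu} by
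Higman's method. The content of the theorem is that loops of higher class do
not raise the leading term. For $p>3$, all loops of class 2 are groups, and
the leading term comes from loops of class 3. Since
$1/(6\sqrt3)=0.0962\ldots$ exceeds $2/27=0.0740\ldots$, almost all Moufang
loops of order $p^n$ are nonassociative as $n\to\infty$, for every $p$.

The proofs are arranged as follows.
\begin{description}
\item[Section \ref{sect:class2}] We prove Main Theorem~\ref{main:class2} by
writing down cochains.
\item[Section \ref{sect:stable}] We show that commutators and associators
have few images under inner mappings, and deduce Main
Theorem~\ref{main:stable}.
\item[Section \ref{sect:lower}] We prove Main Theorem~\ref{main:count} for
$p=2,3$, and its lower bound for $p>3$.
\item[Sections \ref{sect:graded}--\ref{sect:upper}] For $p>3$, we pass to a
graded Malcev algebra, sharpen the upper bound of Main
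Theorem~\ref{main:stable}, and finish the count.
\end{description}

\section{Background and notation}\label{sect:background}

Our general references are Bruck~\cite{Br} and Pflugfelder~\cite{Pf}.

\begin{notn}
Maps are composed from right to left. In a loop $L$, put $\lambda_x(y)=xy$
and $\rho_x(y)=yx$. These maps generate the group $\Mlt L$, and the
stabilizer of $1$ in it is the group $\Inn L$ of \emph{inner mappings}.
Commutators and associators are defined by $xy=(yx)[x,y]$ and
$(xy)z=(x(yz))[x,y,z]$. A multilinear map is \emph{alternating} if it
vanishes whenever two arguments are equal.
\end{notn}

We use the following standard facts. The center $Z(L)$ is the set of fixed
points of $\Inn L$. The orbits of a normal subgroup of $\Mlt L$ are the
cosets of a normal subloop. A surjective homomorphism of loops induces
surjections of multiplication groups and of inner mapping groups. In a
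Moufang loop any two elements generate a group, and every loop isotopic to
$L$ is isomorphic to $L$ with the operation $(x\kappa)(\kappa^{-1}y)$, for
some $\kappa\in L$ \cite[Thm.~IV.4.1]{Pf}.

Let $L$ be a Moufang loop of order $p^n$. Then $L$ is centrally nilpotent
\cite{Gl,GW}, so $\Mlt L$ is a $p$-group, and every nontrivial normal subloop
contains a central subgroup of order $p$. The Frattini subloop $\Phi(L)$ is
the smallest normal subloop with elementary abelian quotient
\cite[Ch.~VI]{Br}. We call $\dim L/\Phi(L)$ the \emph{rank} of $L$.

\begin{defn}
Let $Q$ be a Moufang loop and $Z$ an abelian group, written additively. A
\emph{cochain} is a map $f:Q\times Q\to Z$ with $f(1,x)=f(x,1)=0$. It defines
a loop $Q\times_fZ$ by
\[
(x,z)(x',z')=(xx',\,z+z'+f(x,x')).
\]
We call $f$ \emph{Moufang} if this loop is Moufang; this is a linear
condition on $f$. We let $\HM(Q,Z)$ be the group of Moufang cochains modulo
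those of the form $\phi(xy)-\phi(x)-\phi(y)$.
\end{defn}

As for groups, $\HM(Q,Z)$ classifies the Moufang central extensions of $Q$ by
$Z$ up to equivalence; see \cite[\S2]{NV}.

The next lemma is classical in substance; compare \cite[Ch.~VII]{Br} and
Doro~\cite{Do}.

\begin{lem}\label{lem:triality}
Let $L$ be a Moufang loop, and let $G=G_1\ge G_2\ge\cdots$ be the lower
central series of $G=\Mlt L$.
\begin{enumerate}
\item For each $h\in\Inn L$ there is $u\in L$ such that
$h(xy)u=h(x)(h(y)u)$ for all $x,y$.
\item If $x$ lies in the orbit $G_i(1)$, then $\lambda_x,\rho_x\in G_i$.
\item $\lambda_{xy}=\lambda_x\rho_x\lambda_y\rho_x^{-1}
=\rho_y^{-1}\lambda_x\rho_y\lambda_y$.
\end{enumerate}
\end{lem}

\begin{proof}
By the Moufang identities, each of the triples
\[
(\lambda_x,\rho_x,\lambda_x\rho_x),\qquad
(\lambda_x\rho_x,\lambda_x^{-1},\lambda_x),\qquad
(\rho_x^{-1},\lambda_x\rho_x,\rho_x)
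\]
satisfies $g_1(y)g_2(z)=g_3(yz)$. So does every element $(g_1,g_2,g_3)$ of the
subgroup $\Gamma\le G^3$ that they generate. Equivalently,
\begin{equation}\label{eq:atp}
\lambda_{g_1(y)}=g_3\lambda_yg_2^{-1},\qquad
\rho_{g_2(z)}=g_3\rho_zg_1^{-1}.
\end{equation}
The three projections $\Gamma\to G$ are onto, so they map the $i$th term
$\Gamma_i$ of the lower central series onto $G_i$.

For (1), take a triple with $g_1=h$, and put $u=g_2(1)$. Setting $y=1$ gives
$g_2=g_3$, and setting $z=1$ gives $g_3(y)=h(y)u$. For (2), choose a triple in
$\Gamma_i$ with $g_1(1)=x$ (resp.\ $g_2(1)=x$) and use \eqref{eq:atp}. For
(3), apply \eqref{eq:atp} to the first triple and to the inverse of the
third, noting that $\lambda_y$ and $\rho_y$ commute.
\end{proof}

\section{Moufang loops of class 2 and coded structures}\label{sect:class2}

If $Q$ is a group, the associator of $Q\times_fZ$ is
\[
\delta f(x,y,z)=f(x,y)+f(xy,z)-f(y,z)-f(x,yz).
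\]
For a trilinear map $\tau$, let $\tau^\pi$ be $\tau$ with its arguments
permuted by $\pi\in S_3$. The map
$\Alt\tau=\sum_\pi\operatorname{sgn}(\pi)\tau^\pi$ is alternating.

\begin{lem}\label{lem:cochain}
\leavevmode
\begin{enumerate}
\item If $Q$ is a group and $\delta f$ is alternating and a homomorphism in
each variable, then $f$ is Moufang.
\item If $C$ is an abelian group and $\tau:C^3\to Z$ is trilinear, there is a
cochain $g_\tau$ on $C$, additive in $\tau$, with
$\delta g_\tau=\Alt\tau-6\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
The two sides of \eqref{eq:moufang} differ by
\[
\delta f(xy,x,z)+\delta f(x,y,xz)=\delta f(y,x,z)+\delta f(x,y,z)=0,
\]
which proves (1). Applying $\delta$ to the cochains $\tau(c,c,d)$ and
$-\tau(c,d,d)$ gives $\tau(c,d,e)+\tau(d,c,e)$ and $\tau(c,d,e)+\tau(c,e,d)$.
These two transpositions generate $S_3$. So each
$\operatorname{sgn}(\pi)\tau^\pi-\tau$ is $\delta$ of a cochain that is
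additive in $\tau$, and (2) follows by summing over $\pi$.
\end{proof}

\begin{notn}
In the rest of this section $C$ is an abelian group, written additively, and
$C[q]=\{c\in C:qc=0\}$.
\end{notn}

\begin{defn}\label{defn:coded}
A \emph{coded structure} on $(C,Z)$ consists of maps $\alpha:C^3\to Z$,
$\chi:C^2\to Z$, and $\sigma_q:C[q]\to Z/qZ$ for $q\ge1$, such that $\alpha$
is trilinear and alternating, $\chi(c,c)=0$, $\chi(c,d)=-\chi(d,c)$, and
\begin{align}
\chi(c+d,e)&=\chi(c,e)+\chi(d,e)+3\alpha(c,d,e),\label{eq:chi}\\
\sigma_q(c+d)&=\sigma_q(c)+\sigma_q(d)+\tbinom q2\chi(d,c)
 &&(c,d\in C[q]),\label{eq:sig1}\\
\sigma_{qm}(c)&=m\,\sigma_q(c)&&(c\in C[q]),\label{eq:sig2}\\
\sigma_q(mc)&=\sigma_{qm}(c)\bmod qZ&&(c\in C[qm]).\label{eq:sig3}
\end{align}
An \emph{isomorphism} of coded structures is a pair of group isomorphisms
$C\to C'$, $Z\to Z'$ respecting all of these maps.
\end{defn}

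Let $L$ be a Moufang central extension of $C$ by $Z$, and let $x,y,z\in L$ lie
over $c,d,e$. Put
\[
\alpha(c,d,e)=[x,y,z],\qquad\chi(c,d)=[x,y],\qquad\sigma_q(c)=x^q\bmod qZ,
\]
the last for $c\in C[q]$. The stated properties of $\alpha$ and $\chi$ are
\cite[Thm.~3.3]{Hsu}, and \eqref{eq:sig1}--\eqref{eq:sig3} are computations in
the group $\gen{x,y}$. All of these maps depend additively on a cochain
defining $L$. So we have a homomorphism from $\HM(C,Z)$ to the group of coded
structures. (For abelian extensions, this use of power maps goes back to
Eilenberg and MacLane~\cite{EM}.)

\begin{proof}[{\bf Proof of Main Theorem \ref{main:class2}}]
Write $C=\bigoplus_i\gen{u_i}$ over a totally ordered index set. Let $q_i$ be
the order of $u_i$, and write $c=\sum c_iu_i$.

Suppose the coded structure of $L$ is zero. Then $L$ is an abelian group, and
each $u_i$ of finite order lifts to an element of order $q_i$. So the
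extension splits, and our homomorphism is injective.

For surjectivity, we reduce a given coded structure to zero by subtracting
structures that come from loops. Exchanging $c$ and $d$ in \eqref{eq:chi}
shows that $6\alpha=0$. The trilinear map
\[
\tau(c,d,e)=\sum_{i<j<k}c_id_je_k\,\alpha(u_i,u_j,u_k)
\]
is well defined, and satisfies $\Alt\tau=\alpha$ and $6\tau=0$. By
Lemma~\ref{lem:cochain}, $g_\tau$ is a Moufang cochain with associator
$\alpha$. So we may assume that $\alpha=0$.

Now $\chi$ is bilinear, and the bilinear cochain
$\sum_{i<j}c_id_j\chi(u_i,u_j)$ defines a group with commutator $\chi$. So we
may also assume that $\chi=0$, and then each $\sigma_q$ is a homomorphism.

Abelian extensions realize arbitrary values of the $\sigma_{q_i}(u_i)$ for
$q_i$ finite, so we may assume that these values vanish. The group $C[q]$ is
generated by the elements $(q_i/g)u_i$, where $q_i$ is finite and
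$g=\gcd(q,q_i)$. On such an element $\sigma_g$ vanishes by \eqref{eq:sig3},
and hence $\sigma_q$ vanishes by \eqref{eq:sig2}. The first assertion follows.

Isomorphisms of loops preserve centers, so the assertion on isomorphism
follows as well. For isotopy, let $\kappa$ lie over $k$. As in
\cite[Thm.~7.4]{Hsu}, we have $(x\kappa)(\kappa^{-1}y)=(xy)\,\alpha(c,k,d)$. So
passing to this isotope adds the bilinear cochain $\alpha(c,k,d)$, which
vanishes on every cyclic subgroup. This fixes $\alpha$ and all $\sigma_q$, and
adds $2\alpha(c,k,d)$ to $\chi$. It also fixes the center, which is the
preimage of the set of $c$ with $\alpha(c,-,-)=0$ and $\chi(c,-)=0$. The
theorem follows.
\end{proof}

The three reductions in the proof show that
\begin{equation}\label{eq:dim}
\dim\HM(\F_p^r,\F_p^m)=m\,h_p(r).
\end{equation}

\begin{rem}
Some hypothesis on $C$ is necessary. The nonsplit abelian extensions of
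$\mathbf Q$ by $\mathbf Z$ all have zero coded structure.
\end{rem}

\section{Central extensions of arbitrary Moufang $p$-loops}\label{sect:stable}

In a group $E$, a commutator has at most $|E/Z(E)|^2$ conjugates. Observations
of this kind are familiar from the theory of Schur multipliers; compare
Wiegold~\cite{Wi}. We need a version for Moufang loops.

Call a word $v$ in three variables, formed with products and inverses, a
\emph{Frattini word} if the exponent sum of each variable is divisible by $p$.
Commutators, associators, $p$th powers, and powers of these are Frattini
words.

\begin{lem}\label{lem:orbit}
Let $E$ be a finite Moufang loop with a central subgroup $Z$ of exponent
dividing $p$. Every value $v(a,b,c)$ of a Frattini word has at most $|E/Z|^4$
images under $\Inn E$.
\end{lem}

\begin{proof}
Let $h\in\Inn E$, take $u$ as in Lemma~\ref{lem:triality}(1), and put
$x*y=(x(yu))u^{-1}$. Then $h(xy)=h(x)*h(y)$, and $h(x^{-1})=h(x)^{-1}$. So
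$h(v(a,b,c))$ is obtained by evaluating $v$ at $h(a),h(b),h(c)$ with the
product $*$.

The operation $*$ depends only on $uZ$, and $(xz)*y=x*(yz)=(x*y)z$ for
$z\in Z$. Since $v$ is a Frattini word, $h(v(a,b,c))$ is therefore determined
by the four cosets $uZ$, $h(a)Z$, $h(b)Z$, and $h(c)Z$.
\end{proof}

\begin{defn}\label{defn:universal}
Let $Q$ be a Moufang loop of order $p^n$. Choose cochains $f_1,\dots,f_m$
representing a basis of $\HM(Q,\F_p)$, and put $Z=\F_p^m$ and
$f=(f_1,\dots,f_m)$. We call $E=Q\times_fZ$ the \emph{full extension} of $Q$.
For $\xi$ in the dual space $Z^*$, put $E_\xi=Q\times_{\xi\circ f}\F_p$.
\end{defn}

Thus $\xi\mapsto E_\xi$ identifies $Z^*$ with $\HM(Q,\F_p)$, and
$E_\xi\cong E/\ker\xi$ for $\xi\ne0$.

\begin{prop}\label{prop:step}
Let $Q$ be a Moufang loop of order $p^n$, and let $w\in Z(Q)$ be a value of a
Frattini word, of order $p$. Then inflation from $\HM(Q/\gen w,\F_p)$ to
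$\HM(Q,\F_p)$ has kernel of dimension at most $1$ and cokernel of dimension at
most $4n+1$.
\end{prop}

\begin{proof}
Suppose an extension $E'$ of $Q/\gen w$ inflates to a split extension. Then
there is a homomorphism $Q\to E'$ over $Q/\gen w$. So the class of $E'$ is the
image of the class of $Q$ under a homomorphism $\gen w\to\F_p$. This bounds the
kernel.

Now let $E$ be the full extension of $Q$. Lifting the arguments of the word,
we get a value $\tilde w\in E$ of a Frattini word that lies over $w$. Since $w$
is central, $\theta(h)=\tilde w^{-1}h(\tilde w)$ lies in $Z$ for every
$h\in\Inn E$. Since $h(xz)=h(x)z$ for $z\in Z$, the map $\theta$ is a
homomorphism. By Lemma~\ref{lem:orbit}, its image has order at most $p^{4n}$.
So the subspace $B\le Z$ spanned by this image and $\tilde w^p$ has dimension
at most $4n+1$.

Let $\xi\in Z^*$ be nonzero and vanish on $B$. The image $w'$ of $\tilde w$ in
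$E_\xi$ is then central of order $p$. Hence $E_\xi/\gen{w'}$ is a central
extension of $Q/\gen w$ by $\F_p$, and its inflation is $E_\xi$. So the image
of inflation contains the annihilator of $B$.
\end{proof}

\begin{proof}[{\bf Proof of Main Theorem \ref{main:stable}}]
Suppose that $n>r$. If $Q$ is an abelian group, some $p$th power has order
$p$. Otherwise choose $a\notin Z(Q)$ that is central modulo $Z(Q)$. Some
commutator or associator involving $a$ is then nontrivial and central, and a
power of it has order $p$.

In either case we obtain an element $w$ as in Proposition~\ref{prop:step}. It
lies in $\Phi(Q)$, so $Q/\gen w$ has the same Frattini quotient as $Q$. The
theorem follows from $n-r$ applications of the proposition and
\eqref{eq:dim}.
\end{proof}

\section{The primes 2 and 3, and the lower bound for $p>3$}\label{sect:lower}

A loop of order $p^n$ has at most $p^n$ loop isotopes up to isomorphism if it
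is Moufang. So in Main Theorem~\ref{main:count} it is enough to count
isomorphism classes.

A \emph{marking} of a loop of order $p^n$ is an ordered $n$-tuple of its
elements. Each loop has $p^{n^2}$ markings. So if we find $N$ pairwise
nonisomorphic marked Moufang loops, then $m(p^n)\ge Np^{-n^2}$.

\begin{proof}[{\bf Proof of Main Theorem \ref{main:count} for $p=2,3$}]
Let $L$ have order $p^n$ and rank $r$. Then $L$ is reached from $\F_p^r$ by
$n-r$ central extensions by $\F_p$, and every intermediate loop has rank $r$.
By Main Theorem~\ref{main:stable}, there are at most $p^{r^3/6+O(n^2)}$ choices
at each step. The function $r^3(n-r)/6$ has its maximum $9n^4/512$ at
$r=3n/4$, and the upper bound follows.

For the lower bound, take $r=\lfloor3n/4\rfloor$. Mark each extension of
$\F_p^r$ by $\F_p^{n-r}$ with lifts of the standard basis of the quotient,
followed by the standard basis of the kernel. An isomorphism of these marked
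loops is an equivalence of extensions. By \eqref{eq:dim}, we obtain at least
$p^{(n-r)\binom r3}$ marked loops, as required.
\end{proof}

\begin{rem}
For $p=3$ we may take $\chi$ and all $\sigma_q$ to be zero, with $\alpha$
arbitrary. So the number of commutative Moufang loops of exponent 3 and order
$3^n$ is also $3^{9n^4/512+O(n^3)}$.
\end{rem}

For $p>3$ we use loops of class 3 with central associators. Loops of this type
were studied by Nagy and Valsecchi~\cite{NVal}.

\begin{prop}\label{prop:lower}
If $p>3$ and $r+s+t=n$, then
$\log_pm(p^n)\ge\binom r2(s+t)+rst-n^2$.
\end{prop}

\begin{proof}
Let $V$, $W$, $Z$ be $\F_p$-spaces of dimensions $r$, $s$, $t$ with fixed
bases. Choose bilinear maps
\[
\beta:V\times V\to W,\qquad\eta:V\times V\to Z,\qquad\gamma:V\times W\to Z,
\]
with $\beta$ and $\eta$ alternating. Let $Q$ be the group $V\times_\beta W$,
and put $\tau(v,v',v'')=-\gamma(v,\beta(v',v''))$. Define a cochain on $Q$ by
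\[
f((v,w),(v',w'))=\eta(v,v')+\gamma(v,w')+\tfrac16g_\tau(v,v').
\]
Applying $\delta$ to the three terms gives $0$, $\tau$, and
$\frac16\Alt\tau-\tau$, each evaluated on the $V$-components. So
$\delta f=\frac16\Alt\tau$, and $Q\times_fZ$ is Moufang by
Lemma~\ref{lem:cochain}.

Mark this loop with the bases of $V$, $W$, and $Z$. The marking determines the
elementary abelian subgroup $W\oplus Z$, together with its basis. For basis
vectors $v,v'\in V$ and $w\in W$, the commutator $[v,w]$ is $\gamma(v,w)$. The
commutator $[v,v']$ has $W$-component $2\beta(v,v')$, and its $Z$-component is
$2\eta(v,v')$ plus a term depending only on $\beta$ and $\gamma$. So the marked
loop determines $(\beta,\eta,\gamma)$, and there are
$p^{\binom r2(s+t)+rst}$ such triples.
\end{proof}

Take $r=n/\sqrt3+O(1)$ and $|s-t|\le1$. The exponent is then
\[
\tfrac14r(n^2-r^2)+O(n^2)=\frac{n^3}{6\sqrt3}+O(n^2),
\]
which is the lower bound in Main Theorem~\ref{main:count}.

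\begin{rem}\label{rem:sharp}
Suppose the values of $\beta$ span $W$, so that $\Phi(Q)=W$, and take $t=1$. In
an extension inflated from $V$, the preimage of $W$ is central. So the cochains
above with $\eta=0$ show that the cokernel in Main Theorem~\ref{main:stable}
has dimension at least $rs$, where $|Q|=p^{r+s}$.
\end{rem}

\section{The Malcev ring of a Moufang $p$-loop}\label{sect:graded}

From now on $p>3$. A \emph{Malcev ring} is a ring with $aa=0$ and
$J(a,b,ac)=J(a,b,c)a$, where $J(a,b,c)=(ab)c+(bc)a+(ca)b$.

Malcev algebras are usually attached to Moufang loops through groups and Lie
algebras with triality; see Grishkov~\cite{Gri} and Grishkov, Sabinina, and
Zelmanov~\cite{GSZ}. The following is a variant of that construction. We
include a proof, since we need the product to be the loop commutator.

For a Moufang loop $L$ of order $p^n$, let $G_i$ be as in
Lemma~\ref{lem:triality}. Put $L_i=G_i(1)$, a normal subloop, and
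$\gr L=\bigoplus_{i\ge1}L_i/L_{i+1}$.

\begin{prop}\label{prop:malcev}
Each $L_i/L_{i+1}$ is central in $L/L_{i+1}$. The commutator makes $\gr L$ a
graded Malcev ring of order $|L|$, generated in degree $1$. A surjective
homomorphism $L\to Q$ maps $L_i$ onto $Q_i$, and induces a surjective ring
homomorphism $\gr L\to\gr Q$.
\end{prop}

\begin{proof}
If $x\in L_i$, then $\lambda_x\in G_i$ by Lemma~\ref{lem:triality}(2). So
$\lambda_x$ is central modulo $G_{i+1}$, and inner mappings fix $x$ modulo
$L_{i+1}$. This proves the first assertion. Since $G$ is a $p$-group, the
$L_i$ reach $1$, and $|\gr L|=|L|$. The last assertion will be clear once the
product is defined.

Let $\mathfrak g=\bigoplus G_i/G_{i+1}$ be the Lie ring of $G$, and put
$A=\gr L$. For $x\in L_i$ and $y\in L_j$, Lemma~\ref{lem:triality}(3) gives
\begin{equation}\label{eq:lead}
\lambda_{xy}\equiv\lambda_x\lambda_y[\rho_x,\lambda_y]
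\equiv\lambda_x\lambda_y[\lambda_x,\rho_y]\pmod{G_{i+j+1}}.
\end{equation}
Hence $x\mapsto\lambda_x$ induces an injective additive map $a\mapsto\lambda_a$
from $A$ to $\mathfrak g$. Passing to the opposite loop, we get
$a\mapsto\rho_a$ in the same way. By \eqref{eq:lead},
\[
D(a,b):=[\rho_a,\lambda_b]=[\lambda_a,\rho_b]=-D(b,a).
\]

Also by \eqref{eq:lead}, $xy$ and $yx$ lie in the same $G_{i+j}$-orbit. So
$[x,y]\in L_{i+j}$, and
$\lambda_{xy}\equiv\lambda_{yx}\lambda_{[x,y]}\pmod{G_{i+j+1}}$. Let $a,b$ be
the classes of $x,y$, and let $ab$ be the class of $[x,y]$ in degree $i+j$.
Comparing \eqref{eq:lead} for $xy$ and for $yx$, and then passing to the
opposite loop, we find
\[
\lambda_{ab}=[\lambda_a,\lambda_b]+2D(a,b),\qquad
-\rho_{ab}=[\rho_a,\rho_b]+2D(a,b).
\]
As $\lambda$ is injective, the product $ab$ is well defined, biadditive, and
anticommutative. These formulas therefore extend to all $a,b\in A$.

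Put $S_a=\lambda_a-\rho_a$ and $T_a=\lambda_a+\rho_a$. Then
\begin{equation}\label{eq:ST}
\begin{gathered}
{[S_a,T_b]}=T_{ab},\qquad[T_a,T_b]=S_{ab}-2D(a,b),\\
[S_a,S_b]=S_{ab}-6D(a,b).
\end{gathered}
\end{equation}
Let $\mathfrak h$ be the Lie subring of $\mathfrak g$ whose $i$th component is
the image of $G_i\cap\Inn L$. Writing $g=\lambda_{g(1)}h$ with $h\in\Inn L$
shows that $\mathfrak g=\lambda_A\oplus\mathfrak h$. Since
$S_a\in\mathfrak h$, the map $T$ is injective and
$\mathfrak g=T_A\oplus\mathfrak h$.

Let $A'$ be the subring generated by $A_1$, and let
$\mathfrak h'\le\mathfrak h$ be the Lie subring generated by $S_{A'}$. By
\eqref{eq:ST}, $3[T_a,T_b]=[S_a,S_b]+2S_{ab}$. So $T_{A'}+\mathfrak h'$ is a
Lie subring. It contains $\mathfrak g_1$, so it equals $\mathfrak g$, and
therefore $A'=A$.

It remains to prove the Malcev identity. From \eqref{eq:ST} and the Jacobi
identity,
\begin{gather*}
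6[D(a,b),T_c]=T_{J(a,b,c)},\\
2[S_a,D(a,b)]=[S_a,S_{ab}]-[T_a,T_{ab}]=-4D(a,ab).
\end{gather*}
Bracket the second equation with $T_c$, and use the first equation and the
injectivity of $T$. The result is
\[
aJ(a,b,c)=J(a,b,ac)+2J(a,c,ab).
\]
Adding the same equation with $b$ and $c$ exchanged gives
$3(J(a,b,ac)+J(a,c,ab))=0$. Hence $aJ(a,b,c)=-J(a,b,ac)$, as required.
\end{proof}

\section{Products in graded Malcev algebras}\label{sect:products}

\begin{notn}
In this section unbracketed products are left-normed, so $xyzt=((xy)z)t$. A
product of subspaces means the span of the corresponding products of elements.
\end{notn}

Every Malcev algebra over $\F_p$ satisfies Sagle's identity~\cite{Sa}
\[
\mathrm S(x,y,z,t):\qquad(xz)(yt)=xyzt+yztx+ztxy+txyz.
\]

In the associative case, Sims~\cite{Sims} uses the fact that if a subspace $U$
of the degree 1 part of a graded Lie algebra generates the degree 2 part, then
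it generates all higher parts. We need a substitute for Malcev algebras. It
has an error term, which we control with the following lemma.

Let $F$ be a multilinear map on finite-dimensional spaces, and let $P$ be a set
of its argument positions. Say that $F$ is \emph{$n$-thin on $P$} if it is a
multilinear function of $\psi$ and the arguments outside $P$, where $\psi$ is a
multilinear function of the arguments in $P$ with values in a space of
dimension at most $n$.

\begin{lem}\label{lem:shearer}
Suppose $F$ is $n$-thin on each of $P_1,\dots,P_l$ (repetitions allowed), and
every position lies in at least $k$ of the $P_i$. Then the values of $F$ span a
space of dimension at most $n^{l/k}$.
\end{lem}

\begin{proof}
Choose ordered bases, and order the tuples of basis vectors
lexicographically. Let $X$ be the set of tuples whose value under $F$ is not in
the span of the values at earlier tuples. Then $|X|$ is the dimension in
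question.

Let $X_i$ be the projection of $X$ to the positions $P_i$, and let $\psi_i$ be
the corresponding map. Replacing the $P_i$-part of a tuple by an earlier one
gives an earlier tuple. So the value of $\psi_i$ at a member of $X_i$ is not in
the span of its earlier values, and hence $|X_i|\le n$. Shearer's product
theorem~\cite{CGFS} states that $|X|^k\le\prod_i|X_i|$ under our covering
hypothesis, and the lemma follows.
\end{proof}

\begin{thm}\label{thm:products}
Let $M=\bigoplus_{i\ge1}M_i$ be a finite-dimensional graded Malcev algebra over
$\F_p$, generated by $V=M_1$. Let $I\subseteq MM$ be a graded subspace with
$IM=0$ and $\dim M/I\le n$. Let $r$, $s$, and $t$ be the dimensions of $M/I$ in
degree $1$, degree $2$, and degrees $\ge3$. If $U\le V$ has dimension $\nu$ and
$M_2\subseteq UU+I$, then
\[
\dim MM\le\tbinom r2+rs+\nu t+n^{5/3}+n^{3/2}.
\]
\end{thm}

\begin{proof}
Put $W=UU$. Since $IM=0$, we may replace $M_2$ by $W$ whenever it is a factor
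in a product.

\emph{Step 1: $MM=MV+MW$.} Let $R$ be the space of all $u$ with
$uM\subseteq MV+MW$. It contains $M_1$ and $M_2$. By $\mathrm S(a,b,c,m)$, if
$a$, $b$, $c$, and $ac$ lie in $R$, then so does $abc$. For $j\ge3$, the space
$M_j$ is spanned by products $abc$ of homogeneous elements, and $a,b,c,ac$ then
have degree less than $j$. So $R=M$ by induction.

In the remaining steps, $a,b,c,d\in U$, $x\in V$, $q\in W$, and $m\in M$.

\emph{Step 2: $MM=Y$, where $Y=VV+MU+MW$.} Modulo $Y$, we may discard any
product one of whose two outermost factors lies in $U$ or $M_2$. Doing so in
five instances of Sagle's identity gives the following, where each line may use
the conclusions above it.
\[
\begin{array}{lll}
\mathrm S(a,b,c,m):&abcm\equiv0,&\text{so }WUM\subseteq Y;\\
\mathrm S(a,b,m,x):&abmx\equiv-xabm\equiv0,&\text{so }MWV\subseteq Y;\\
\mathrm S(a,x,b,m):&bmax\equiv-axbm\equiv0,&\text{so }MUUV\subseteq Y;\\
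\mathrm S(m,c,d,q):&cdqm\equiv(md)(cq)\equiv0,&\text{so }WWM\subseteq Y;\\
\mathrm S(m,a,x,q):&qmax\equiv(mx)(aq)-axqm\equiv0,&\text{so }MWUV\subseteq Y.
\end{array}
\]
Clearly $M_2$ and $M_3=WV$ lie in $Y$. Let $k\ge4$. By induction,
$M_{k-1}\subseteq M_{k-2}U+MW$ and $M_{k-2}\subseteq MU+MW+I$. Therefore
\[
M_{k-1}V\subseteq MUUV+MWUV+MWV\subseteq Y,
\]
and $M_k\subseteq Y$ by Step 1.

\emph{Step 3.} Put $Y_1=MU+WUM$. We claim that $MUW\subseteq Y_1$ and
$\dim Y_1/MU\le n^{5/3}$.

The space $Y_1/MU$ is spanned by the values of $F(a,b,c,m)=abcm+MU$. By
$\mathrm S(a,b,c,m)$,
\[
abcm\equiv(ac)(bm)\pmod{MU}.
\]
This gives the inclusion. It also shows that $F$ is skew in $a,c$ as well as in
$a,b$. Since products depend only on their factors modulo $I$, the two
expressions show that $F$ is $n$-thin on $\{a,b,c\}$ and on $\{b,m\}$. By
skew-symmetry it is $n$-thin on $\{a,m\}$ and $\{c,m\}$ too. Now apply
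Lemma~\ref{lem:shearer} with $\{a,b,c\}$ taken twice, so that $l=5$ and $k=3$.

\emph{Step 4.} Put $Y_2=Y_1+WUUM$. We claim that $MWW\subseteq Y_2$ and
$\dim Y_2/Y_1\le n^{3/2}$.

Modulo $Y_1$, which contains $MU$, $WUM$, and $MUW$, the identities
$\mathrm S(m,c,q,d)$ and $\mathrm S(m,q,c,d)$ reduce to
\[
qcdm\equiv-(mq)(cd),\qquad qcdm\equiv-((cd)m)q.
\]
The first gives the inclusion. Together they show that $qcdm+Y_1$ is $n$-thin
on $\{q,c,d\}$, $\{q,m\}$, and $\{c,d,m\}$. Apply Lemma~\ref{lem:shearer} with
$l=3$ and $k=2$.

\emph{Conclusion.} We have $M=V+MM$ and $VVW=WW\subseteq MUW$. So Steps 2--4
give
\[
MW\subseteq VW+MUW+MWW\subseteq VW+Y_2.
\]
Hence $MM=VV+M_2V+Y_2$. Finally, $MU\subseteq VV+M_2V+M_{\ge3}U$, and these
three spaces have dimensions at most $\binom r2$, $rs$, and $\nu t$. The
theorem follows.
\end{proof}

\section{The upper bound for $p>3$}\label{sect:upper}

\begin{defn}
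Let $\beta:V\times V\to W$ be an alternating bilinear map whose values span
$W$. For $X\le V$, let $\beta(X,X)$ denote the span of the values of $\beta$ on
$X$. The \emph{Sims rank} of $\beta$ is the least dimension of a subspace $U$
with $\beta(U,U)=W$.

For a Moufang $p$-loop $Q$, let $V(Q)$ and $W(Q)$ be the components of degree 1
and 2 of $\gr Q/p\gr Q$, and let $\beta_Q:V(Q)\times V(Q)\to W(Q)$ be the
product.
\end{defn}

\begin{cor}\label{cor:H2}
Let $Q$ be a Moufang loop of order $p^n$. Put $r=\dim V(Q)$ and $s=\dim W(Q)$,
and let $\nu$ be the Sims rank of $\beta_Q$. Then
\[
\dim\HM(Q,\F_p)\le\tbinom r2+rs+\nu\log_p|Q_3|+3n^{5/3}.
\]
\end{cor}

\begin{proof}
Let $E$ be the full extension of $Q$, with kernel $Z$. Put $A=\gr E$ and
$M=A/pA$. The kernel $I_0$ of $A\to\gr Q$ is represented in degree $i$ by
$Z\cap E_i$, so $pI_0=0$ and $I_0A=0$. Hence $|pA|\le|A/I_0|=p^n$. Since
$|A|=p^n|Z|$, we get $\dim Z\le\dim M$.

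Let $I$ be the image of $I_0$ in $M$, so that $M/I=\gr Q/p\gr Q$. Every
homomorphism $E\to\F_p$ vanishes on $Z$, because a nonzero restriction $\xi$
would split $E_\xi$. So $I$ is zero in degree 1. Theorem~\ref{thm:products} now
applies, with $t\le\log_p|Q_3|$, and $\dim M=r+\dim MM$.
\end{proof}

When $\nu$ is large, this bound is weaker, but there are fewer choices for
$\beta_Q$. This trade-off and the next lemma are due to Sims~\cite{Sims}; see
also \cite[Ch.~5]{BNV}. We give a short proof.

\begin{lem}\label{lem:sims}
Let $V$ and $W$ have dimensions $r,s\le n$. Every Sims rank $\nu$ satisfies
$\nu\le s+1$, and the number of maps $\beta:V\times V\to W$ of Sims rank $\nu$
is at most $p^{\binom r2(s-\nu)+O(n^{8/3})}$.
\end{lem}

\begin{proof}
Let $\beta(U,U)=W\neq0$ with $\dim U=\nu$. For each nonzero $\phi\in U^*$,
minimality gives a nonzero $\xi\in W^*$ such that $\xi\beta$ vanishes on
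$\ker\phi$. Then $\xi\beta|_U=\phi\wedge\psi\ne0$ for some $\psi\in U^*$. Each
line in $W^*$ therefore accounts for at most $p^2-1$ functionals $\phi$. So
$p^\nu-1\le(p+1)(p^s-1)$, which gives $\nu\le s+1$.

For any $X\le V$, apply this bound to $\beta$ modulo $\beta(X,X)$. We obtain
\[
\dim\beta(X,X)\le s-\nu+\dim X+1.
\]
Split a basis of $V$ into $O(n^{1/3})$ blocks of size $O(n^{2/3})$. For each
pair of blocks, with span $X$, specify the subspace $\beta(X,X)$. There are
$p^{O(n^{8/3})}$ ways to do this in all. Each of the $\binom r2$ values of
$\beta$ on pairs of basis vectors is then confined to a known subspace of
dimension at most $s-\nu+O(n^{2/3})$.
\end{proof}

\begin{proof}[{\bf Proof of Main Theorem \ref{main:count} for $p>3$}]
It remains to prove the upper bound. Let $L$ have order $p^n$, and define $r$,
$s$, $\nu$ from $\beta_L$. Let $N$ be the preimage in $L_2$ of $p(L_2/L_3)$.
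This is a normal subloop by Proposition~\ref{prop:malcev}. Put $|N|=p^t$, so
that $r+s+t\le n$. There are only polynomially many values of $(r,s,t,\nu)$, so
we may fix them.

We first count the possibilities for $L/N$. It is a central extension of the
abelian group $C=L/L_2$ by $W(L)$. There are at most $2^n$ choices for $C$. The
associator $\alpha$ is zero, because $6\alpha=0$, and $\chi$ is $\beta_L$
composed with $C\to C/pC=V(L)$. By the proof of Main
Theorem~\ref{main:class2}, the extension is determined by $\beta_L$ and $r$
further elements of $W(L)$. By Lemma~\ref{lem:sims}, there are at most
$p^{\binom r2(s-\nu)+O(n^{8/3})}$ choices for $L/N$.

Next choose normal subloops $N=N_0>\dots>N_t=1$ of $L$ with central factors of
order $p$. The loop $Q=L/N_j$ has the same $V$, $W$, and $\beta$ as $L$. Also
$|Q_3|\le p^j$, since $L_3\le N$. By Corollary~\ref{cor:H2}, given $L/N_j$ there
are at most $p^{\binom r2+rs+\nu j+3n^{5/3}}$ choices for $L/N_{j+1}$.

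Multiplying these bounds, we get at most $p^{K+O(n^{8/3})}$ loops, where
\[
K=\tfrac12r^2(s+t)+rst+\tfrac12\nu(t^2-r^2).
\]
By Lemma~\ref{lem:sims}, we may assume that $\nu\le s$, at a cost of $O(n^2)$.

If $t\le r$, then
\[
K\le\tfrac12r^2(n-r)+\tfrac14r(n-r)^2=\tfrac14r(n^2-r^2)
\le\frac{n^3}{6\sqrt3}.
\]
If $t>r$, then replacing $\nu$ by $s$ gives $K\le\frac t2(r^2+2rs+st)$. For
$t\le2n/3$, this is
\[
\tfrac t2\bigl((r+s)^2+s(t-s)\bigr)
\le\tfrac t2\bigl((n-t)^2+\tfrac14t^2\bigr)\le\tfrac2{25}n^3,
\]
the last maximum being attained at $t=2n/5$. For $t\ge2n/3$, we have
$r+2s\le t$, so
\[
K\le\tfrac12t^2(r+s)\le\tfrac12t^2(n-t)\le\tfrac2{27}n^3.
\]
Both $2/25$ and $2/27$ are less than $1/(6\sqrt3)$, and the theorem follows.
\end{proof}

\begin{rem}
A finite centrally nilpotent Moufang loop is a direct product of $p$-loops
\cite{GW}, so Main Theorem~\ref{main:count} also counts such loops of any
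order. We do not treat loops that are not nilpotent. In particular, we do not
know whether the number of all Moufang loops of order $N=2^a3^bk$, with $k$
prime to 6, is at most $2^{9a^4/512}\,3^{9b^4/512}\,2^{O(\log^3N)}$. By Main
Theorem~\ref{main:count}, this bound would be sharp.
\end{rem}

\begin{thebibliography}{99}

\bibitem{As} M. Aschbacher, \emph{Sporadic groups}, Cambridge Tracts in Math.
104, Cambridge Univ. Press, 1994.

\bibitem{BNV} S. R. Blackburn, P. M. Neumann, and G. Venkataraman,
\emph{Enumeration of finite groups}, Cambridge Tracts in Math. 173, Cambridge
Univ. Press, 2007.

\bibitem{Br} R. H. Bruck, \emph{A survey of binary systems}, Springer, 1958.

\bibitem{CGFS} F. R. K. Chung, R. L. Graham, P. Frankl, and J. B. Shearer,
\emph{Some intersection theorems for ordered sets and graphs}, J. Combin.
Theory Ser. A \textbf{43} (1986), 23--37.

\bibitem{Do} S. Doro, \emph{Simple Moufang loops}, Math. Proc. Cambridge
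Philos. Soc. \textbf{83} (1978), 377--392.

\bibitem{DV} A. Dr\'apal and P. Vojt\v{e}chovsk\'y, \emph{Code loops in both
parities}, J. Algebraic Combin. \textbf{31} (2010), 585--611.

\bibitem{EM} S. Eilenberg and S. MacLane, \emph{On the groups $H(\Pi,n)$, II},
Ann. of Math. \textbf{60} (1954), 49--139.

\bibitem{Gl} G. Glauberman, \emph{On loops of odd order II}, J. Algebra
\textbf{8} (1968), 393--414.

\bibitem{GW} G. Glauberman and C. R. B. Wright, \emph{Nilpotence of finite
Moufang 2-loops}, J. Algebra \textbf{8} (1968), 415--417.

\bibitem{Gr} R. L. Griess, Jr., \emph{Code loops}, J. Algebra \textbf{100}
(1986), 224--234.

\bibitem{Gri} A. Grishkov, \emph{Lie algebras with triality}, J. Algebra
\textbf{266} (2003), 698--722.

\bibitem{GSZ} A. Grishkov, L. Sabinina, and E. Zelmanov, \emph{The restricted
Burnside problem for Moufang loops}, arXiv:2005.11824.

\bibitem{Hig} G. Higman, \emph{Enumerating $p$-groups. I: Inequalities}, Proc.
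London Math. Soc. (3) \textbf{10} (1960), 24--30.

\bibitem{Hsu} T. Hsu, \emph{Class 2 Moufang loops, small Frattini Moufang
loops, and code loops}, arXiv:math/9611214; published as \emph{Moufang loops of
class 2 and cubic forms}, Math. Proc. Cambridge Philos. Soc. \textbf{128}
(2000), 197--222. Our references are to the arXiv version.

\bibitem{NVal} G. P. Nagy and M. Valsecchi, \emph{On nilpotent Moufang loops
with central associators}, J. Algebra \textbf{307} (2007), 547--564.

\bibitem{NV} G. P. Nagy and P. Vojt\v{e}chovsk\'y, \emph{The Moufang loops of
order 64 and 81}, J. Symbolic Comput. \textbf{42} (2007), 871--883;
arXiv:1509.05700.

\bibitem{Pf} H. O. Pflugfelder, \emph{Quasigroups and loops: introduction},
Heldermann, 1990.

\bibitem{PGRR} R. M. Pires, A. Grishkov, R. L. Rodrigues, and M. Rasskazova,
\emph{Construction of groups with triality and their corresponding code loops},
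arXiv:2601.02546.

\bibitem{Sa} A. A. Sagle, \emph{Malcev algebras}, Trans. Amer. Math. Soc.
\textbf{101} (1961), 426--458.

\bibitem{Sims} C. C. Sims, \emph{Enumerating $p$-groups}, Proc. London Math.
Soc. (3) \textbf{15} (1965), 151--166.

\bibitem{SZ} M. C. Slattery and A. L. Zenisek, \emph{Moufang loops of order
243}, Comment. Math. Univ. Carolin. \textbf{53} (2012), 423--428.

\bibitem{Wi} J. Wiegold, \emph{Multiplicators and groups with finite central
factor-groups}, Math. Z. \textbf{89} (1965), 345--347.

\end{thebibliography}

\end{document}
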